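\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Heat content via Schur's test]{Heat content in non-compact Riemannian manifolds via Schur's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete, non-compact Riemannian manifold whose heat kernel obeys Li-Yau bounds. A theorem of van den Berg states that the heat content of an open set $\Omega\subset M$ is finite at all times or at none, and that at time $t$ it is comparable to the integral over $\Omega$ of the density of $\Omega$ in balls of radius $t^{1/2}$. A short proof is given, with better constants. It rests on the arithmetic-geometric mean inequality and volume doubling, and makes no use of the semigroup property.
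\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $M$ be a smooth Riemannian manifold of dimension $m$ which is complete, non-compact, and has no boundary. We write $d$ for its distance, $|\cdot|$ and $dx$ for its measure, $B(x;R)$ for the open ball with centre $x$ and radius $R$, and $V(x;R)=|B(x;R)|\in(0,\infty)$. If $p_M(x,y;t)$ is the heat kernel of $M$, then the heat content of an open set $\Omega\subset M$ at time $t>0$ is
\[
H_\Omega(t)=\int_\Omega dx\int_\Omega dy\,p_M(x,y;t)\in[0,\infty].
\]

For bounded, smooth $\Omega$ in a compact manifold or in $\R^m$, the expansion of $H_\Omega(t)$ as $t\downarrow0$ was obtained in \cite{BGk}. Sets of infinite measure can have finite heat content \cite{B13}. The open sets in $\R^m$ with finite heat content were characterised by van den Berg and Gittins \cite{BGi}. Manifolds with non-negative Ricci curvature were considered in \cite{B15}, and van den Berg \cite{B18} treated all manifolds satisfying the following hypothesis.

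For some constant $C\ge2$, and all $x,y\in M$ and $t,R>0$,
\begin{equation}\label{LY}
C^{-1}e^{-Cd(x,y)^2/t}\le \big(V(x;t^{1/2})V(y;t^{1/2})\big)^{1/2}p_M(x,y;t)\le Ce^{-d(x,y)^2/(Ct)},
\end{equation}
and
\begin{equation}\label{VD}
V(x;2R)\le C\,V(x;R).
\end{equation}
Bounds of the form \eqref{LY} go back to Li and Yau \cite{LY}. Grigor'yan \cite{G} and Saloff-Coste \cite{SC} characterised them by volume doubling and a Poincar\'e inequality.

We need just one basic fact. Put $\gamma=(\log C)/\log2\ge1$. Applying \eqref{VD} $\lceil\log_2(r_2/r_1)\rceil$ times gives
\begin{equation}\label{VD2}
V(x;r_2)\le C(r_2/r_1)^\gamma\,V(x;r_1),\qquad 0<r_1\le r_2.
\end{equation}

\begin{definition}
For an open set $\Omega\subset M$, a point $x\in M$, and $R,t>0$, let
\[
\mu_\Omega(x;R)=|\Omega\cap B(x;R)|,\qquad
G_\Omega(t)=\int_\Omega dx\,\frac{\mu_\Omega(x;t^{1/2})}{V(x;t^{1/2})}.
\]
\end{definition}

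We prove the main result of \cite{B18}, Theorem 1.2 there, in the form below.

\begin{theorem}\label{main}
Assume \eqref{LY} and \eqref{VD}, and let $\Omega$ be an open subset of $M$.
\begin{enumerate}
\item[\textup{(i)}] If $H_\Omega$ is finite at some $T>0$, then $G_\Omega$ is finite at every $t>0$.
\item[\textup{(ii)}] If $G_\Omega$ is finite at some $T>0$, then
\[
K_1G_\Omega(t)\le H_\Omega(t)\le K_2G_\Omega(t)<\infty,\qquad t>0,
\]
where
\[
K_1=C^{-3/2}e^{-C},\qquad K_2=2C^2(25C\gamma)^{\gamma/2}.
\]
\end{enumerate}
\end{theorem}

The constants in \cite{B18} are $C^{-2}e^{-C}$ and $2C^{15/4}(CL)^{3\gamma/4}$, where $L=\log(2C^{(7/2)+\gamma})$. The first is smaller than $K_1$. Since $L>\frac92\gamma\log2>3\gamma$ and $C^{7/4}=(2^{7/2})^{\gamma/2}>11^{\gamma/2}$, the second is larger than $2C^2(33C\gamma)^{\gamma/2}>K_2$. So Theorem \ref{main} contains the original statement, constants included.

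The lower bound is immediate, and we obtain it as in \cite{B18}. The difficulty is the upper bound, which in \cite{BGi} and \cite{B18} comes from a bootstrap. There $\Omega$ is truncated to make its heat content finite, and the double integral is split into near and far pairs. The far part is compared with the heat content at a later time. It is then absorbed by means of the monotonicity of $H_\Omega$, which is derived from the semigroup property. Finally the truncation is removed and time is rescaled.

None of these steps is needed here. We apply Schur's test \cite{S} on $\Omega$, with a weight built from $\mu_\Omega$. This produces the integrand of $G_\Omega$ at once, multiplied by a Gaussian integral against $dy/\mu_\Omega$, and that integral is bounded independently of $\Omega$. Only \eqref{VD} and the right-hand inequality in \eqref{LY} enter the upper bound.

The tools are not new. Bounds on the integral of the reciprocal mass of balls, such as Lemma \ref{lem} below, are standard in kernel regression (Chapter 10 in \cite{DGL}), and were used by Aldaz \cite{A} for averaging operators on geometrically doubling spaces. For related comparisons, see Alon and Yuster \cite{AY} on close pairs at two scales, and Loring \cite{L} on Gaussian smoothing of finite measures in $\R^m$. The contribution of this note is the choice of weight which reduces Theorem \ref{main} to that lemma. The separate theorem on heat loss in \cite{B18} is not considered.

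Section \ref{sec2} contains the complete proof, which relies on none of the results just cited. Section \ref{sec3} illustrates the weight on a union of balls in $\R^m$.

\section{Proofs}\label{sec2}

All integrands are non-negative, so Tonelli's theorem applies, and integrals may take the value $+\infty$. Since $\Omega$ is open, $0<\mu_\Omega(y;r)<\infty$ for $y\in\Omega$ and $r>0$.

\begin{lemma}\label{lem}
If \eqref{VD} holds, then for all $x\in M$ and $r,R>0$,
\[
\int_{\Omega\cap B(x;R)}\frac{dy}{\mu_\Omega(y;r)}\le C\Big(1+\frac{4R}{r}\Big)^\gamma.
\]
\end{lemma}

\begin{proof}
If $y\in B(z;r/2)$, then $B(z;r/2)\subset B(y;r)$, and so $\mu_\Omega(y;r)\ge|\Omega\cap B(z;r/2)|$. Hence, for every $z\in M$,
\begin{equation}\label{one}
\int_{\Omega\cap B(z;r/2)}\frac{dy}{\mu_\Omega(y;r)}\le1.
\end{equation}
Let $D=B(x;R+r/2)$. For $y\in B(x;R)$ we have $B(y;r/2)\subset D\subset B(y;2R+r/2)$. By the first inclusion, integrating \eqref{one} over $z\in D$ gives
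\[
\int_{\Omega\cap B(x;R)}dy\,\frac{V(y;r/2)}{\mu_\Omega(y;r)}\le|D|.
\]
By the second inclusion and \eqref{VD2}, $V(y;r/2)\ge C^{-1}(1+4R/r)^{-\gamma}|D|$ in this integral. Now divide by $|D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d(x,y)<t^{1/2}$, then $V(y;t^{1/2})\le V(x;2t^{1/2})\le CV(x;t^{1/2})$, and so $p_M(x,y;t)\ge K_1/V(x;t^{1/2})$ by \eqref{LY}. Integrating over these pairs in $\Omega\times\Omega$ gives
\begin{equation}\label{lower}
K_1G_\Omega(t)\le H_\Omega(t),\qquad t>0.
\end{equation}

For the upper bound let $t,T>0$ be arbitrary, and abbreviate $\mu(x)=\mu_\Omega(x;T^{1/2})$ and $V(x)=V(x;T^{1/2})$. By \eqref{VD2}, $V(x)\le A\,V(x;t^{1/2})$, where $A=1$ if $T\le t$, and $A=C(T/t)^{\gamma/2}$ if $T>t$. So \eqref{LY} and the arithmetic-geometric mean inequality give, for $x,y\in\Omega$,
\[
p_M(x,y;t)\le\frac{AC\,e^{-d(x,y)^2/(Ct)}}{(V(x)V(y))^{1/2}}
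\le\frac{AC}{2}\,e^{-d(x,y)^2/(Ct)}\bigg(\frac{\mu(x)}{V(x)\mu(y)}+\frac{\mu(y)}{V(y)\mu(x)}\bigg).
\]
By symmetry the two terms contribute equally to the integral over $\Omega\times\Omega$. Hence
\[
H_\Omega(t)\le AC\int_\Omega dx\,\frac{\mu(x)}{V(x)}\int_\Omega dy\,\frac{e^{-d(x,y)^2/(Ct)}}{\mu(y)}.
\]
Writing $e^{-a}=\int_a^\infty ds\,e^{-s}$, we see that the inner integral equals
\[
\int_0^\infty ds\,e^{-s}\int_{\Omega\cap B(x;(Cst)^{1/2})}\frac{dy}{\mu(y)}.
\]
Lemma \ref{lem} with $r=T^{1/2}$ therefore yields
\begin{equation}\label{upper}
H_\Omega(t)\le K(t,T)\,G_\Omega(T),
\end{equation}
where
\[
K(t,T)=AC^2\int_0^\infty ds\,e^{-s}\big(1+4(Cst/T)^{1/2}\big)^\gamma<\infty.
\]

By \eqref{lower} and \eqref{upper}, for all $t,T>0$,
\[
K_1G_\Omega(t)\le H_\Omega(t)\le K(t,T)G_\Omega(T)\le K_1^{-1}K(t,T)H_\Omega(T).
\]
This proves (i), and the finiteness in (ii). It remains to take $T=t$ in \eqref{upper}. Then $A=1$, and both $1$ and $(Cs)^{1/2}$ are at most $(C\gamma)^{1/2}e^{s/(2\gamma)}$. So
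\[
K(t,t)\le C^2(25C\gamma)^{\gamma/2}\int_0^\infty ds\,e^{-s/2}=K_2.\qedhere
\]
\end{proof}

\section{Analysis of an example}\label{sec3}

The following family of sets is taken from Section 3 in \cite{B18}. Let $M=\R^m$, write $\Z^m=\{z_1,z_2,\dots\}$, and let
\[
\Omega=\bigcup_{i\in\N}B(z_i;r_i),\qquad 0<r_i\le\tfrac14.
\]
If $y\in B(z_i;r_i)$, then $B(y;\frac12)$ contains $B(z_i;r_i)$ and misses the other balls. So $\mu_\Omega(y;\frac12)=\omega_mr_i^m$, where $\omega_m=|B(0;1)|$, and
\[
G_\Omega(\tfrac14)=2^m\omega_m\sum_{i\in\N}r_i^{2m}.
\]
By Theorem \ref{main}, the heat content is finite exactly when this series converges, in agreement with Theorem 3.1(i) in \cite{B18}.

The measure $dy/\mu_\Omega(y;\frac12)$ gives mass $1$ to each of the balls, however small its radius. For $r=\frac12$ the integral in Lemma \ref{lem} thus lies between the numbers of lattice points in $B(x;R-\frac14)$ and in $B(x;R+\frac14)$, and is asymptotic to $\omega_mR^m$ as $R\to\infty$. Since \eqref{VD} holds in $\R^m$ with $C=2^m$, that is with $\gamma=m$, the exponent in the lemma cannot be lowered.

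\end{document}
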